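\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Rotating primitive equations with fractional dissipation]{Global well-posedness for the rotating stratified 2D primitive equations with energy-critical horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\dd{\,\mathrm d}
\def\pa{\partial}
\def\La{\Lambda}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\def\ddt{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\mean}[1]{\langle #1\rangle}

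\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove that the two-dimensional primitive equations with Coriolis force and buoyancy are globally well-posed for large data when the only dissipation is a horizontal fractional Laplacian of order $3/2\le\alpha<2$. The endpoint $\alpha=3/2$ is energy-critical. The data and their vertical derivative need only be square integrable, and smooth data give smooth solutions. Earlier large-data results either take $\alpha=2$ or omit rotation and buoyancy, so that the vorticity obeys a maximum principle.

The main step is an $L^\infty$ bound that involves no derivative of the data. We trap the velocity between two solutions of a one-dimensional forced Burgers equation, and we control their forcing by a smoothing estimate for the hydrostatic pressure. A weighted energy of Bernstein type then turns this bound into control of the vertical derivatives, without any vertical dissipation.
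\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The primitive equations are the standard hydrostatic model of a rotating, stratified fluid layer. When the unknowns are independent of one horizontal coordinate, they reduce to a system in a vertical slice, the classical setting for atmospheric fronts \cite{HB}. The Coriolis force couples the velocity normal to the slice to the motion within it. We study this system with fractional horizontal dissipation:
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\pa_tu+u\pa_xu+w\pa_zu-fv+\pa_xp+\nu\La^\alpha u=0,\\
&\pa_tv+u\pa_xv+w\pa_zv+fu+\nu\La^\alpha v=0,\\
&\pa_t\theta+u\pa_x\theta+w\pa_z\theta+\kappa\La^\alpha\theta=0,\\
&\pa_zp=\theta,\qquad \pa_xu+\pa_zw=0,\qquad w|_{z=0,1}=0,
\end{aligned}\right.
\end{equation}
in the channel $\Omega=\T\times(0,1)$, where $\T=\R/2\pi\Z$. The velocity is $(u,v,w)$, the buoyancy is $\theta$, and the pressure $p$ is periodic in $x$. The constants $f\in\R$ and $\nu,\kappa>0$ are arbitrary, and $\La=|\pa_x|$. We write $U=(u,v,\theta)$ and denote vertical averages by a bar. The last two conditions in \eqref{eq:main} amount to
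\begin{equation}\label{eq:w}
w=-\pa_x\psi,\qquad \psi=\int_0^zu\dd z',\qquad \pa_x\bar u=0.
\end{equation}

Because $w$ has one horizontal derivative fewer than $u$, the inviscid system is ill-posed in Sobolev spaces \cite{R,HN}, and its smooth solutions can blow up \cite{CINT}. Ibrahim, Lin, and Titi \cite{ILT} showed that both phenomena persist under rotation.

The theory with classical viscosity began with Lions, Temam, and Wang \cite{LTW}. For full dissipation, global regularity was proved for the slice model by Petcu, Temam, and Wirosoetisno \cite{PTW}, and in three dimensions by Cao and Titi \cite{CT}. Cao, Li, and Titi \cite{CLT1,CLT2} then removed the vertical dissipation; see also \cite{HSW}. This settles the case $\alpha=2$.

For $\alpha<2$, the large-data theory concerns the special case
\begin{equation}\label{eq:special}
f=0,\qquad v=\theta=0.
\end{equation}
There Abdo, Lin, and Tan \cite{ALT} proved ill-posedness for $\alpha<1$ and global well-posedness for $\alpha\ge6/5$. Tan and Ye \cite{TY} lowered the latter exponent to about $1.11$, and Lin and Tan \cite{LT} reached every $\alpha>1$. All three global results start from the fact that, under \eqref{eq:special}, the vorticity $\pa_zu$ is transported and diffused with no source.

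The full system does not have this property. With $D=\pa_t+u\pa_x+w\pa_z$, one finds
\begin{align*}
(D+\nu\La^\alpha)\pa_zu&=f\pa_zv-\pa_x\theta,\\
(D+\nu\La^\alpha)\pa_zv&=\pa_xu\,\pa_zv-\pa_zu\,\pa_xv-f\pa_zu.
\end{align*}
So for any $f\ne0$, vortex stretching feeds back into $\pa_zu$. The method of \cite{CLT1,CLT2} treats stretching terms by moving a full horizontal derivative onto $\pa_zU$, and the dissipation absorbs this only when $\alpha=2$. This leaves the following problem.
\begin{quote}
\emph{Do large solutions of the rotating, stratified system remain regular when the horizontal dissipation is weaker than the Laplacian?}
\end{quote}
To our knowledge, the answer was not known for any $\alpha<2$. We show that it is affirmative down to and including the energy-critical exponent.

\begin{theorem}\label{thm:GWP}
Let $3/2\le\alpha<2$, $f\in\R$, and $\nu,\kappa>0$. Suppose that $U_0=(u_0,v_0,\theta_0)$ satisfies
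\begin{equation}\label{eq:init}
U_0\in L^2(\Omega),\qquad \pa_zU_0\in L^2(\Omega),\qquad \pa_x\bar u_0=0.
\end{equation}
Then \eqref{eq:main} has a unique global solution with data $U_0$ in the sense of Definition~\ref{def:sol}. For all $0<\tau<T$, it is bounded on $[\tau,T]\times\Omega$, and the solution map is continuous from $L^2$ to $C([0,T];L^2)$ on the class \eqref{eq:init}. If $U_0\in C^\infty(\overline\Omega)$, then $U\in C^\infty([0,\infty)\times\overline\Omega)$.
\end{theorem}

On the line, the leading part of the equation for $u$ is invariant under
\[
u\mapsto r^{\alpha-1}u(rx,z,r^\alpha t),
\]
which multiplies the energy by $r^{2\alpha-3}$. Theorem~\ref{thm:GWP} therefore covers all $\alpha<2$ for which the energy is critical or subcritical. We make no claim for $1<\alpha<3/2$.

In the absence of a bound on the vorticity, we first bound the solution itself.

\begin{theorem}\label{thm:bound}
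Let $3/2\le\alpha<2$. Every smooth solution of \eqref{eq:main} on $[0,T]$ satisfies
\[
\sup_{0\le t\le T}\|U(t)\|_{L^\infty}\le C,
\]
where $C$ depends only on $\alpha,f,\nu,\kappa$ and on upper bounds for $T$ and $\|U_0\|_{L^\infty}$.
\end{theorem}

An elementary two-layer flow suggests that $3/2$ is the natural limit for a bound of this kind. Let $\ell(t)=(1-t)^{2/3}$, and set
\[
u=\frac{\ell'}2\Bigl(\frac x\ell+\operatorname{sgn}\Bigl(2z-1-\frac x\ell\Bigr)\Bigr),\qquad
p=-\frac{(\ell')^2}4\Bigl(1-\frac{x^2}{\ell^2}\Bigr)\qquad\text{for }|x|<\ell,
\]
with $u=p=0$ elsewhere. Since $2\ell\ell''+(\ell')^2=0$, this is a weak solution of the inviscid system in the case \eqref{eq:special}. It conserves energy and becomes unbounded with exactly the scaling of $\alpha=3/2$. This is only an indication, and it proves nothing about the dissipative system.

To prove Theorem~\ref{thm:bound}, we use the fact that the nonlinear part $-\overline{u^2}$ of the pressure is independent of $z$. Hence $u$ can be compared with functions of $(t,x)$ alone, on which $w\pa_z$ has no effect. The same principle underlies the comparison of a boundary layer with its outer flow in Prandtl's theory \cite{OS}. Our barriers solve
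\[
\pa_t\lambda_\pm+\lambda_\pm\pa_x\lambda_\pm+\nu\La^\alpha\lambda_\pm=\pa_x\overline{u^2}\pm G,
\]
where $G(t,x)$ dominates the remaining forces at every height. Among these forces is $\pa_x\int_0^z\theta$, to which the energy gives only negative regularity. We show that the vertical primitive of $\theta$ is smoother in $x$ than $\theta$ itself, so that $G$ is controlled in a Lebesgue space. The energy then bounds $\lambda_\pm$ in the critical space $L^3_tL^\infty_x$, which is enough to conclude.

It remains to control vortex stretching by $\|U\|_{L^\infty}$. We estimate
\[
\int_\Omega(1+\eps|U|^2)\,|\pa_zU|^2 .
\]
This is an integral form of Bernstein's classical device; for its pointwise use with nonlocal operators, see \cite{CDV}. The weight produces the additional dissipation $\int\Gamma(U)|\pa_zU|^2$, where $\Gamma$ is the carr\'e du champ of $\La^\alpha$. As in the trilinear estimate of \cite{LT}, the derivative in the nonlinear term is shared between two high-frequency factors. There the third factor is a bounded vorticity. Here it need not be bounded, and the additional dissipation compensates for this.

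Section~\ref{sec:prelim} contains the basic bounds, the inequalities we use, and the local theory. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:bound}. In Section~\ref{sec:vertical} we estimate the vertical derivatives and prove Theorem~\ref{thm:GWP}.

\subsection*{Notations}
We assume $3/2\le\alpha<2$ throughout. We set $(\mu_1,\mu_2,\mu_3)=(\nu,\nu,\kappa)$, $\mu=\min(\nu,\kappa)$, and $Q_T=(0,T)\times\T$. The mean of $g$ over $\Omega$ is $\mean g$, and $\delta_hg(x)=g(x+h)-g(x)$. Lebesgue norms with no further indication are taken over $\Omega$. We use the anisotropic norms
\[
\|g\|_{m,s}^2=\sum_{|\beta|\le m}\|\pa_{x,z}^\beta g\|_{L^2_zH^s_x}^2,\qquad
\|g\|_{*,s}^2=\|g\|_{0,s}^2+\|\pa_zg\|_{0,s}^2,
\]
and the energy space $\E_T$ with norm
\[
\|g\|_{\E_T}^2=\operatorname*{ess\,sup}_{0<t<T}\|g\|_{L^2}^2+\int_0^T\|g\|_{0,\alpha/2}^2\dd t.
\]
All constants may depend on $\alpha,f,\nu,\kappa$.

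\section{Preliminaries}\label{sec:prelim}

\subsection{A priori bounds}
Let $U$ be a smooth solution and put $\Theta=\int_0^z\theta\dd z'$. Then $p-\Theta$ is independent of $z$. Averaging the first equation of \eqref{eq:main} in $z$, and then in $x$, gives $\pa_t\bar u=f\mean v$ and
\begin{equation}\label{eq:p}
\pa_xp=-\pa_x\overline{u^2}+\pa_x(\Theta-\bar\Theta)+f(\bar v-\mean v).
\end{equation}

We will use the following comparison principle. If $g$ is smooth, $b$ is bounded, and
\begin{equation}\label{eq:comp}
Dg+\mu_i\La^\alpha g\le bg,\qquad g(0)\le0,
\end{equation}
then $g\le0$. Indeed, test with $g_+$ and use $\int g_+\La^\alpha g\ge0$ and Gr\"onwall's inequality. In particular,
\begin{equation}\label{eq:max}
\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty},\qquad
\|v(t)\|_{L^\infty}\le\|v_0\|_{L^\infty}+|f|\int_0^t\|u\|_{L^\infty}\dd s.
\end{equation}

The Coriolis force does no work, and neither does $p-\Theta$, because $\pa_x\bar u=0$. Also
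\[
\Bigl|\int_\Omega u\,\pa_x\Theta\Bigr|\le\|\La^{1/2}u\|_{L^2}\|\La^{1/2}\theta\|_{L^2}\le\|\La^{\alpha/2}u\|_{L^2}\|\La^{\alpha/2}\theta\|_{L^2}.
\]
The $L^2$ balance for $\theta$, followed by that for $(u,v)$, therefore yields
\begin{equation}\label{eq:energy}
\|U\|_{\E_T}^2\le C(1+T)\|U_0\|_{L^2}^2.
\end{equation}

\subsection{Anisotropic inequalities}
Since $\alpha/2\ge3/4$, we have
\begin{equation}\label{eq:interp}
\|g\|_{m,s}\le\|g\|_{m,0}^{1-4s/3}\|g\|_{m,\alpha/2}^{4s/3},\qquad 0\le s\le\tfrac34,
\end{equation}
and likewise for $\|\cdot\|_{*,s}$. Splitting the horizontal Fourier series at a suitable frequency gives $\|g\|_{L^\infty_xL^2_z}\le C\|g\|_{L^2}^{1/3}\|g\|_{0,3/4}^{2/3}$. Hence, with $C$ independent of $T$,
\begin{equation}\label{eq:embed}
\|g\|_{L^3_tL^\infty_xL^2_z}+\|g\|_{L^5(Q_T;L^2_z)}+\|g\|_{L^6_tL^2_zH^{1/4}_x}\le C\|g\|_{\E_T}.
\end{equation}
From $|\delta_h\overline{u^2}|\le2\|u\|_{L^\infty_xL^2_z}\|\delta_hu\|_{L^2_z}$ and the difference characterization of $\dot H^s$, we get
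\begin{equation}\label{eq:usq}
\|\La^s\overline{u^2}\|_{L^2_x}\le2\|u\|_{L^\infty_xL^2_z}\|\La^su\|_{L^2},\qquad0<s<1.
\end{equation}

\begin{lemma}\label{lem:product}
For smooth $a,b,c$,
\[
\Bigl|\int_\Omega\pa_xa\,bc\Bigr|\le C\sup_z\|\La^{2/3}a\|_{L^2_x}\|b\|_{0,5/12}\|c\|_{0,5/12}
\le C\|a\|_{*,2/3}\|b\|_{0,5/12}\|c\|_{0,5/12}.
\]
\end{lemma}
\begin{proof}
In one dimension, multiplication maps $H^{s_1}\times H^{s_2}$ to $H^{s_1+s_2-1/2}$ when $s_1,s_2<1/2$ and $s_1+s_2>0$; see \cite[Chapter~2]{BCD}. Apply this at each height with $s_1=s_2=5/12$, pair with $\pa_xa\in H^{-1/3}$, and integrate in $z$. The second inequality follows from $H^1(0,1)\subset L^\infty(0,1)$.
\end{proof}

After Lemma~\ref{lem:product} and \eqref{eq:interp}, we will use Young's inequality in the form
\begin{equation}\label{eq:young}
A^{\frac19}B^{\frac89}X^{\frac89}Z^{\frac{10}9}+A^{\frac49}B^{\frac59}X^{\frac59}Z^{\frac{13}9}+X^{\frac23}Z^{\frac43}
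\le\eta Z^2+C_\eta(1+A^2)(1+B^2)X^2,
\end{equation}
valid for all $\eta>0$ and $A,B,X,Z\ge0$.

\subsection{Littlewood--Paley decomposition and the fractional heat flow}
The letters $N,L,K$ denote dyadic numbers $\ge1$. Let $\Delta_N$ be the horizontal multiplier with symbol $\varphi(n/N)$, where $\varphi$ is smooth, even, and supported in $\frac12\le|\xi|\le2$, and $\sum_N\varphi(n/N)=1$ for $n\ne0$. Put $S_N=\mathrm{Id}-\sum_{L>N}\Delta_L$. Define $\widetilde\Delta_N$ in the same way from an even symbol that is supported in $\frac18\le|\xi|\le8$ and equals one on $\frac14\le|\xi|\le4$.

Each of $\Delta_N$, $\widetilde\Delta_N$, $N^{-1}\pa_x\Delta_N$, and $N^{-1}\pa_x\widetilde\Delta_N$ has the form
\begin{equation}\label{eq:kernel}
g\longmapsto\int_\R Nk(Nh)\,\delta_hg\dd h
\end{equation}
for a Schwartz function $k$ of mean zero. The convolution kernel of $e^{-t\La^\alpha}\widetilde\Delta_N$ has $L^1$ norm at most $Ce^{-ctN^\alpha}$. Consequently, the operator
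\[
\mathcal G_Ng(t)=\int_0^te^{-\kappa(t-s)\La^\alpha}\Delta_Ng(s)\dd s
\]
satisfies
\begin{equation}\label{eq:duhamel}
\|\mathcal G_Ng\|_{L^r(Q_T;L^q_z)}\le CN^{-3/2}\|\Delta_Ng\|_{L^r(Q_T;L^q_z)},\qquad1\le q,r\le\infty.
\end{equation}
The semigroup preserves positivity and contracts $L^\infty_x$. Since $1/\alpha\le2/3$, the standard kernel bounds give, for $0<t\le T$,
\begin{equation}\label{eq:heat}
\|\pa_xe^{-t\La^\alpha}g\|_{L^\infty_x}\le C_Tt^{-\frac23}\|g\|_{L^\infty_x},\qquad
\|e^{-t\La^\alpha}g\|_{L^\infty_x}\le C_Tt^{-\frac2{3r}}\|g\|_{L^r_x}.
\end{equation}

\subsection{Solutions and a regularity criterion}

\begin{definition}\label{def:sol}
A solution on $[0,T]$ is a function $U\in C([0,T];L^2)$ with $U,\pa_zU\in\E_T$ that satisfies \eqref{eq:main}, \eqref{eq:w}, and \eqref{eq:p} in the sense of distributions.
\end{definition}

By Lemma~\ref{lem:product} and \eqref{eq:interp}, the products $u\pa_xU$ and $w\pa_zU=-\pa_x\psi\,\pa_zU$ are well defined in $L^{18/13}_tL^2_zH^{-5/12}_x$. The dual of this space contains $\E_T$. The pressure, Coriolis, and dissipative terms lie in $L^2_tL^2_zH^{-\alpha/2}_x$, by \eqref{eq:embed} and \eqref{eq:usq}. Truncation in horizontal frequency thus justifies the $L^2$ balance for the difference of two solutions. It also justifies the cancellation of the transport term, since both solutions have one vertical derivative.

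\begin{proposition}\label{prop:stab}
Any two solutions $U,\widetilde U$ on $[0,T]$ satisfy
\[
\|\widetilde U-U\|_{\E_T}\le C\|\widetilde U_0-U_0\|_{L^2},
\]
where $C$ depends only on upper bounds for $T$, $\|U\|_{\E_T}$, and $\|\pa_zU\|_{\E_T}$.
\end{proposition}
\begin{proof}
Mark differences with a prime. The difference of the transport terms is
\[
(\widetilde u\pa_x+\widetilde w\pa_z)U'+u'\pa_xU-\pa_x\psi'\,\pa_zU.
\]
Test with $U'$. The first term, the Coriolis terms, and the $z$-independent pressure drop out. Set $X=\|U'\|_{L^2}$ and $Z=\|U'\|_{0,\alpha/2}$. Since $\|\psi'\|_{*,s}\le C\|u'\|_{0,s}$, Lemma~\ref{lem:product} gives
\begin{align*}
\frac12\ddt X^2+\mu Z^2\le{}&C\|U'\|_{0,1/2}^2+C\|U\|_{*,2/3}\|U'\|_{0,5/12}^2\\
&+C\|U'\|_{0,2/3}\|U\|_{*,5/12}\|U'\|_{0,5/12}.
\end{align*}
Apply \eqref{eq:interp}, then \eqref{eq:young} with $A=\|U\|_{*,0}$ and $B=\|U\|_{*,\alpha/2}$, and then Gr\"onwall's inequality.
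\end{proof}

\begin{proposition}\label{prop:local}
Every $U_0\in C^\infty(\overline\Omega)$ with $\pa_x\bar u_0=0$ generates a smooth solution on some time interval. A smooth solution on $[0,T)$, with $T<\infty$, extends smoothly past $T$ if $\pa_zU\in\E_T$.
\end{proposition}
\begin{proof}
Put $X_m=\|U\|_{m,0}$ and $Z_m=\|U\|_{m,\alpha/2}$. We first show that smooth solutions satisfy
\begin{equation}\label{eq:Hm}
\ddt X_m^2+\mu Z_m^2\le C_m(1+X_{m-1}^2)(1+Z_{m-1}^2)X_m^2,\qquad m\ge2.
\end{equation}
Apply $\pa^\beta$ with $|\beta|\le m$ and test with $\pa^\beta U$. The Coriolis terms and the top-order transport term cancel. The $z$-independent pressure contributes nothing: either it is differentiated in $z$, or it is paired with a horizontal derivative of $\bar u$. The term containing $\Theta$ is at most $C\|U\|_{m,1/2}^2$. The remaining terms are
\[
\int_\Omega\pa^\gamma u\;\pa_x\pa^{\beta-\gamma}U\cdot\pa^\beta U,\qquad
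\int_\Omega\pa_x\pa^\gamma\psi\;\pa_z\pa^{\beta-\gamma}U\cdot\pa^\beta U,\qquad0\ne\gamma\le\beta.
\]
By Lemma~\ref{lem:product}, each is bounded by $C\|U\|_{j,2/3}\|U\|_{m+1-j,5/12}\|U\|_{m,5/12}$ for some $1\le j\le m$. Separating $j<m$ from $j=m$, we bound their sum by
\[
C\|U\|_{m-1,2/3}\|U\|_{m,5/12}^2+C\|U\|_{m,2/3}\|U\|_{m-1,5/12}\|U\|_{m,5/12}.
\]
Now \eqref{eq:interp} and \eqref{eq:young} give \eqref{eq:Hm}.

To construct a solution, insert \eqref{eq:p} into \eqref{eq:main} and take $w=-\pa_x\int_0^z(u-\bar u)\dd z'$. Then project the equations and the data by the orthogonal projection $\Pi_n$ onto horizontal frequencies at most $n$. The vector $Y(t,z)$ of Fourier coefficients solves a system
\[
\pa_tY+\mathcal A[Y]\pa_zY=\mathcal B[Y].
\]
Here $\mathcal A$ and $\mathcal B$ are continuous polynomial maps on each $H^m(0,1)$, $m\ge1$, and the matrix $\mathcal A[Y]$ is Hermitian and vanishes at $z=0,1$. The usual iteration for symmetric hyperbolic systems \cite[Chapter~2]{M} applies with no boundary condition. It gives a smooth solution that persists while its $H^2$ norm is finite. The vertical average satisfies
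\[
\pa_t\bar u-\Pi_n(\bar u\pa_x\bar u)+\nu\La^\alpha\bar u=f\mean v,
\]
so $\bar u$ remains independent of $x$.

Since $\Pi_n$ is self-adjoint and commutes with derivatives, \eqref{eq:Hm} holds for these approximations, uniformly in $n$. For $m=2$ it gives $\ddt X_2^2\le C(1+X_2^2)^3$. This bounds $X_2$ on an interval whose length depends only on $\|U_0\|_{H^2}$. By induction on $m$, all $X_m$ are bounded on the same interval, and a subsequence converges to a smooth solution.

Finally, suppose that $\pa_zU\in\E_T$. Apply Proposition~\ref{prop:stab} to $U$ and $U(\cdot+h)$, using \eqref{eq:energy}. Dividing by $h$ and letting $h\to0$ gives $\pa_xU\in\E_T$. By \eqref{eq:Hm}, $X_2$ is then bounded on $[0,T)$, so the solution extends.
\end{proof}

\section{The uniform bound}\label{sec:bound}
In this section $U$ is a smooth solution on $[0,T]$, and constants may depend on upper bounds for $T$ and $\|U_0\|_{L^\infty}$. By \eqref{eq:max} and \eqref{eq:energy},
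\begin{equation}\label{eq:known}
\|U\|_{\E_T}+\sup_t\|\theta\|_{L^\infty}\le C.
\end{equation}

\subsection{Smoothing of the hydrostatic pressure}
The bound \eqref{eq:known} controls only $\alpha/2<1$ horizontal derivatives of $\theta$. Its primitive $\Theta$ is better, because the equation for $\Theta$ contains no vertical derivative.

\begin{proposition}\label{prop:Theta}
There is a function $F\ge0$ on $Q_T$ such that
\[
\sup_z|\pa_x\Theta(t,x,z)|\le Ct^{-2/3}+F(t,x),\qquad\|F\|_{L^{9/5}(Q_T)}\le C.
\]
\end{proposition}
\begin{proof}
Integrating the equation for $\theta$ from the bottom gives
\[
\pa_t\Theta+\kappa\La^\alpha\Theta=-\pa_x\int_0^zu\theta\dd z'-w\theta.
\]
By \eqref{eq:heat}, the free part satisfies $|\pa_xe^{-\kappa t\La^\alpha}\Theta(0)|\le Ct^{-2/3}$. Set
\[
\Xi=\Theta-e^{-\kappa t\La^\alpha}\Theta(0),\qquad F=\sup_z|\pa_x\Xi|.
\]
Since $\pa_x\Xi=\sum_N\pa_x\widetilde\Delta_N\Delta_N\Xi$, it suffices to prove
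\begin{equation}\label{eq:goal}
\|\Delta_N\Xi\|_{L^{9/5}(Q_T;L^\infty_z)}\le CN^{-31/30}.
\end{equation}
Choose $K$ with $8N^{3/2}\le K<16N^{3/2}$, and write $-\Delta_N\Xi=I_1+I_2+I_3$, where
\[
I_1=\mathcal G_N\pa_x\int_0^zu\theta\dd z',\qquad
I_2=\mathcal G_N(\theta\,S_Kw),\qquad
I_3=\sum_{L>K}\mathcal G_N(\theta\,\Delta_Lw).
\]

We begin with $I_1$. By \eqref{eq:known}, $\|\delta_hU\|_{L^2(Q_T;L^2_z)}\le C\min(1,|h|^{3/4})$. Interpolating with the uniform bound for $\theta$ gives
\[
\|\delta_h\theta\|_{L^{45/16}(Q_T;L^2_z)}\le C|h|^{\frac34\cdot\frac{32}{45}}=C|h|^{8/15}.
\]
We have $\delta_h(u\theta)=\theta(\cdot+h)\,\delta_hu+u\,\delta_h\theta$ and $\frac15+\frac{16}{45}=\frac59$. The $L^5$ bound in \eqref{eq:embed} therefore shows that
\[
\|\delta_h(u\theta)\|_{L^{9/5}(Q_T;L^1_z)}\le C|h|^{8/15}.
\]
By \eqref{eq:kernel} and \eqref{eq:duhamel},
\begin{equation}\label{eq:I1}
\|I_1\|_{L^{9/5}(Q_T;L^\infty_z)}\le CN^{-\frac32+1-\frac8{15}}=CN^{-31/30}.
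\end{equation}

Next, $w$ has zero horizontal mean, and \eqref{eq:w} and \eqref{eq:known} give $\|\Delta_Lw\|_{L^2(Q_T;L^\infty_z)}\le CL^{1/4}$. Since $\theta$ is bounded,
\begin{equation}\label{eq:I2}
\|I_2\|_{L^2(Q_T;L^\infty_z)}\le CN^{-3/2}K^{1/4}\le CN^{-9/8}.
\end{equation}
In $I_3$ we have $L\ge16N$, so $\Delta_N(\theta\,\Delta_Lw)=\Delta_N(\widetilde\Delta_L\theta\,\Delta_Lw)$. Hence
\begin{equation}\label{eq:I3}
\|I_3\|_{L^1(Q_T;L^1_z)}\le CN^{-3/2}\sum_{L>K}L^{-3/4}L^{1/4}\le CN^{-9/4}.
\end{equation}

The last bound is not uniform in $z$. However, \eqref{eq:max} gives $|\Delta_N\Xi|+|\pa_z\Delta_N\Xi|\le C$. Fix $(t,x)$ and average $\Delta_N\Xi$ over a vertical interval of length $\rho\in(0,1]$ that contains a given height. This gives
\[
\|\Delta_N\Xi\|_{L^\infty_z}\le\|I_1+I_2\|_{L^\infty_z}+\rho^{-1}\|I_3\|_{L^1_z}+C\rho.
\]
If $\|I_3\|_{L^1_z}\le1$, optimize in $\rho$. Otherwise use $|\Delta_N\Xi|\le C$. In both cases,
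\[
\|\Delta_N\Xi\|_{L^\infty_z}\le\|I_1+I_2\|_{L^\infty_z}+C\|I_3\|_{L^1_z}^{1/2}.
\]
By \eqref{eq:I3}, the last term has $L^2(Q_T)$ norm at most $CN^{-9/8}$. Together with \eqref{eq:I1} and \eqref{eq:I2}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{The Burgers barriers}
By \eqref{eq:p},
\[
Du+\nu\La^\alpha u=\pa_x\overline{u^2}+g,\qquad g=-\pa_x(\Theta-\bar\Theta)+f(v-\bar v+\mean v).
\]
The function $\max_z|g|$ is continuous. We may therefore choose a smooth $G(t,x)$ with $\max_z|g|\le G\le\max_z|g|+1$. Proposition~\ref{prop:Theta} gives
\begin{equation}\label{eq:G}
0\le G\le2F+\gamma(t),\qquad\gamma(t)=1+Ct^{-2/3}+3|f|\,\|v(t)\|_{L^\infty}.
\end{equation}
Let $\lambda_\pm(t,x)$ solve
\begin{equation}\label{eq:burgers}
\pa_t\lambda_\pm+\lambda_\pm\pa_x\lambda_\pm+\nu\La^\alpha\lambda_\pm=\pa_x\overline{u^2}\pm G,\qquad\lambda_\pm(0)=\pm\|u_0\|_{L^\infty}.
\end{equation}
These solutions exist and are smooth on $[0,T]$, by the same argument as in the unforced case \cite{DGV}. Indeed, \eqref{eq:heat} gives local existence and continuation in $L^\infty$, and the maximum principle prevents blow-up because the right-hand side is smooth. The task is to bound them by constants of the permitted kind. Set
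\[
m(t)=\max_\pm\|\lambda_\pm(t)\|_{L^\infty_x}.
\]

\begin{proposition}\label{prop:barrier}
We have $\lambda_-\le u\le\lambda_+$ and
\begin{equation}\label{eq:L3}
\|m\|_{L^3(0,T)}+\|\gamma\|_{L^1(0,T)}\le C.
\end{equation}
\end{proposition}
\begin{proof}
Since $\pa_z\lambda_+=0$, the difference $d=u-\lambda_+$ satisfies
\[
Dd+\nu\La^\alpha d=-(\pa_x\lambda_+)d+g-G\le-(\pa_x\lambda_+)d.
\]
This has the form \eqref{eq:comp}, so $d\le0$. The same argument applies to $\lambda_--u$. In particular, $\|u(t)\|_{L^\infty}\le m(t)$.

Let $\lambda$ be either barrier. By \eqref{eq:usq}, \eqref{eq:embed}, and \eqref{eq:known},
\[
\|\La^{1/4}\overline{u^2}\|_{L^2(Q_T)}\le2\|u\|_{L^3_tL^\infty_xL^2_z}\|u\|_{L^6_tL^2_zH^{1/4}_x}\le C.
\]
Test \eqref{eq:burgers} with $\lambda$ on $(0,t)$. The Burgers term vanishes. By \eqref{eq:G}, the work of the right-hand side is at most
\[
\|\La^{1/4}\overline{u^2}\|_{L^2(Q_t)}\|\La^{3/4}\lambda\|_{L^2(Q_t)}
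+2\|F\|_{L^{5/4}(Q_t)}\|\lambda\|_{L^5(Q_t)}
+C\|\gamma\|_{L^1(0,t)}\|\lambda\|_{\E_t}.
\]
By \eqref{eq:embed} and Proposition~\ref{prop:Theta}, it follows that $\|\lambda\|_{\E_t}\le C+C\|\gamma\|_{L^1(0,t)}$. Put $y(t)=\|m\|_{L^3(0,t)}$. A second use of \eqref{eq:embed} gives
\[
y(t)\le C+C\|\gamma\|_{L^1(0,t)}.
\]
On the other hand, \eqref{eq:max} gives $\|v(s)\|_{L^\infty}\le C+Cy(s)$, and so
\[
\|\gamma\|_{L^1(0,t)}\le C+C\int_0^ty(s)\dd s.
\]
Gr\"onwall's inequality proves \eqref{eq:L3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Write \eqref{eq:burgers} in Duhamel form. By \eqref{eq:G} and \eqref{eq:heat}, the contribution of $G$ is at most
\[
\|\gamma\|_{L^1(0,T)}+C\int_0^t(t-s)^{-10/27}\|F(s)\|_{L^{9/5}_x}\dd s\le C,
\]
because $\frac{10}{27}\cdot\frac94=\frac56<1$. Since $|\overline{u^2}-\frac12\lambda_\pm^2|\le m^2$, we obtain
\begin{equation}\label{eq:volterra}
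m(t)\le C+C\int_0^t(t-s)^{-2/3}m(s)^2\dd s.
\end{equation}
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-2/3}$ maps $L^{24/11}(\R)$ to $L^8(\R)$. Note that $\frac{11}{24}=\frac13+\frac18$. Hence, for $0\le t'<t''\le T$,
\[
\|m\|_{L^8(0,t'')}\le C+C_*\|m\|_{L^3(0,T)}\|m\|_{L^8(0,t')}+C_*\|m\|_{L^3(t',t'')}\|m\|_{L^8(0,t'')}.
\]
By \eqref{eq:L3}, we can divide $[0,T]$ into at most $C$ intervals on each of which $C_*\|m\|_{L^3}\le\frac12$. Absorbing the last term on one interval after another gives $\|m\|_{L^8(0,T)}\le C$.

Since $t^{-2/3}\in L^{4/3}(0,T)$, H\"older's inequality in \eqref{eq:volterra} now gives $m\le C$. This bounds $u$, and \eqref{eq:max} bounds $v$ and $\theta$.
\end{proof}

\section{Vertical derivatives and global regularity}\label{sec:vertical}

\subsection{A weighted trilinear estimate}
Let $c_\alpha$ be the constant for which $\La^\alpha a=-c_\alpha\,\mathrm{p.v.}\int_\R\delta_ha\,|h|^{-1-\alpha}\dd h$. Define
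\[
\Gamma(a,b)=\frac{c_\alpha}2\int_\R\frac{\delta_ha\,\delta_hb}{|h|^{1+\alpha}}\dd h,\qquad\Gamma(a)=\Gamma(a,a),
\]
summing over components when $a$ is a vector. We recall the identities (see \cite{CC,CV})
\begin{equation}\label{eq:cdc}
2a\La^\alpha a=\La^\alpha(a^2)+2\Gamma(a),\qquad\int_\T b\,\La^\alpha a=\int_\T\Gamma(a,b).
\end{equation}
The next estimate holds at each fixed height and uses no vertical regularity.

\begin{lemma}\label{lem:tri}
For smooth functions $a,b,c$ on $\T$ and every dyadic $N$,
\begin{align*}
\Bigl|\int_\T\pa_xa\,bc\Bigr|\le{}&CN\|a\|_{L^\infty_x}\int_\T|bc|\\
&+CN^{1-\alpha}\int_\T\Bigl[\Gamma(a)(b^2+c^2)+(1+\|a\|_{L^\infty_x})\bigl(\Gamma(b)+\Gamma(c)\bigr)\Bigr].
\end{align*}
\end{lemma}
\begin{proof}
We have
\[
\int_\T\pa_xa\,bc=\int_\T\pa_xS_Na\,bc-\sum_{L>N}\int_\T\Delta_La\;\pa_x\widetilde\Delta_L(bc),
\]
and $|\pa_xS_Na|\le CN\|a\|_{L^\infty_x}$. For a Schwartz function $k$, the Cauchy--Schwarz inequality gives the pointwise bounds
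\begin{align*}
\int_\R L|k(Lh)|\,|\delta_hb|\dd h&\le CL^{-\alpha/2}\Gamma(b)^{1/2},\\
\int_\R L|k(Lh)|\,|\delta_hb|\,|\delta_hc|\dd h&\le CL^{-\alpha}\Gamma(b)^{1/2}\Gamma(c)^{1/2}.
\end{align*}
The second uses $L|k(Lh)|\le CL^{-\alpha}|h|^{-1-\alpha}$. By \eqref{eq:kernel} and the identity
\[
\delta_h(bc)=b\,\delta_hc+c\,\delta_hb+\delta_hb\,\delta_hc,
\]
it follows that
\[
|\pa_x\widetilde\Delta_L(bc)|\le CL^{1-\alpha/2}\bigl(|b|\Gamma(c)^{1/2}+|c|\Gamma(b)^{1/2}\bigr)+CL^{1-\alpha}\Gamma(b)^{1/2}\Gamma(c)^{1/2}.
\]
Against the first term we use $|\Delta_La|\le CL^{-\alpha/2}\Gamma(a)^{1/2}$. Against the second we use $|\Delta_La|\le C\|a\|_{L^\infty_x}$. Both products carry the factor $L^{1-\alpha}$, which is summable because $\alpha>1$. Young's inequality finishes the proof.
\end{proof}

\subsection{The weighted energy}

\begin{proposition}\label{prop:vertical}
Every smooth solution on $[0,T]$ satisfies $\|\pa_zU\|_{\E_T}\le C$, where $C$ depends only on upper bounds for $T$, $\|U_0\|_{L^\infty}$, and $\|\pa_zU_0\|_{L^2}$.
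\end{proposition}
\begin{proof}
By Theorem~\ref{thm:bound}, $|U|\le M$ for a constant $M\ge1$ of the permitted kind. Let $V=\pa_zU$ and $W=1+\eps|U|^2$, where $0<\eps\le M^{-2}$ is chosen below. Thus $1\le W\le2$. From \eqref{eq:main} and \eqref{eq:cdc},
\begin{gather*}
DV_i+\mu_i\La^\alpha V_i=R_i,\qquad R=(\pa_xu)V-V_1\pa_xU+(fV_2-\pa_x\theta,\,-fV_1,\,0),\\
DW=-\eps\sum_j\mu_j\bigl(\La^\alpha(U_j^2)+2\Gamma(U_j)\bigr)-2\eps u\,\pa_xp.
\end{gather*}
Consequently, $\ddt\int_\Omega W|V|^2=J_1+J_2+J_3$, where
\begin{align*}
J_1&=-2\sum_i\mu_i\int_\Omega\Gamma(V_i,WV_i)-\eps\sum_j\mu_j\int_\Omega\Bigl(\Gamma(U_j^2,|V|^2)+2\Gamma(U_j)|V|^2\Bigr),\\
J_2&=2\int_\Omega WV\cdot R,\qquad J_3=-2\eps\int_\Omega\pa_xp\;u|V|^2.
\end{align*}
We measure the dissipation by
\[
\D=\int_\Omega\Gamma(V)=\|\La^{\alpha/2}V\|_{L^2}^2,\qquad\K=\int_\Omega\Gamma(U)|V|^2.
\]

\emph{The dissipative terms.} The identity
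\[
\delta_hV_i\,\delta_h(WV_i)=\tfrac12\bigl(W+W(\cdot+h)\bigr)(\delta_hV_i)^2+\tfrac12\,\delta_hW\,\delta_h(V_i^2)
\]
gives $\Gamma(V_i,WV_i)\ge\Gamma(V_i)+\frac\eps2\Gamma(|U|^2,V_i^2)$. Moreover,
\[
|\delta_h(U_j^2)\,\delta_h(V_i^2)|\le2M|\delta_hU|\,|\delta_hV|\bigl(|V(x)|+|V(x+h)|\bigr).
\]
The two summands have the same integral, by the substitution $(x,h)\mapsto(x+h,-h)$. Hence $|\int_\Omega\Gamma(U_j^2,V_i^2)|\le4M\sqrt{\D\K}$, and
\[
J_1\le-2\mu(\D+\eps\K)+C_0\eps M\sqrt{\D\K}
\]
with $C_0=C_0(\nu,\kappa)$. Fix $\eps$ so that also $C_0M\sqrt\eps\le2\mu$. Then
\begin{equation}\label{eq:J1}
J_1\le-\mu(\D+\eps\K)\le-\mu\eps(\D+\K).
\end{equation}
From now on, constants may depend on $M$ and $\eps$. For $\Phi\in\{1,W,u\}$, the formula $\delta_h(\Phi V)=\Phi(\cdot+h)\,\delta_hV+V\delta_h\Phi$ gives
\begin{equation}\label{eq:PhiV}
\|\La^{\alpha/2}(\Phi V)\|_{L^2}^2=\int_\Omega\Gamma(\Phi V)\le C(\D+\K).
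\end{equation}

\emph{The stretching terms.} The Coriolis terms cancel in $V\cdot R$. The stretching part of $J_2$ is a sum of integrals $\int_\Omega\pa_xU_j\,V_i\,(WV_l)$. Apply Lemma~\ref{lem:tri} at each height with $(a,b,c)=(U_j,V_i,WV_l)$, and integrate in $z$. By \eqref{eq:PhiV}, these integrals are at most
\[
CN\|V\|_{L^2}^2+CN^{1-\alpha}(\D+\K).
\]
The buoyancy term satisfies
\[
\Bigl|\int_\Omega\pa_x\theta\;WV_1\Bigr|\le\|\La^{1/2}\theta\|_{L^2}\|\La^{1/2}(WV_1)\|_{L^2}\le C\|U\|_{0,\alpha/2}(\D+\K)^{1/2}.
\]
Taking $N$ large, we obtain
\begin{equation}\label{eq:J2}
J_2\le\frac{\mu\eps}4(\D+\K)+C\|V\|_{L^2}^2+C\|U\|_{0,\alpha/2}^2.
\end{equation}

\emph{The pressure term.} By \eqref{eq:p}, \eqref{eq:usq}, and \eqref{eq:interp},
\[
\sup_z\|\La^{2/3}p\|_{L^2_x}\le C\|U\|_{0,2/3}\le C\|U\|_{0,\alpha/2}^{8/9}.
\]
Lemma~\ref{lem:product}, \eqref{eq:interp}, and \eqref{eq:PhiV} now give
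\begin{equation}\label{eq:J3}
\begin{aligned}
|J_3|&\le C\|U\|_{0,\alpha/2}^{8/9}\|uV\|_{0,5/12}\|V\|_{0,5/12}\\
&\le C\|U\|_{0,\alpha/2}^{8/9}\|V\|_{L^2}^{8/9}\bigl(\|V\|_{L^2}^2+\D+\K\bigr)^{5/9}\\
&\le\frac{\mu\eps}4(\D+\K)+C\bigl(1+\|U\|_{0,\alpha/2}^2\bigr)\|V\|_{L^2}^2.
\end{aligned}
\end{equation}

Adding \eqref{eq:J1}, \eqref{eq:J2}, and \eqref{eq:J3} yields
\[
\ddt\int_\Omega W|V|^2+\frac{\mu\eps}2(\D+\K)\le C\bigl(1+\|U\|_{0,\alpha/2}^2\bigr)\Bigl(1+\int_\Omega W|V|^2\Bigr).
\]
The coefficient is integrable in time by \eqref{eq:energy}, so Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GWP}}
Propositions~\ref{prop:local} and~\ref{prop:vertical} show that smooth data generate global smooth solutions. Proposition~\ref{prop:stab} gives uniqueness and continuous dependence. It remains to construct a solution from data satisfying \eqref{eq:init} and to bound it for positive times.

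Extend $U_0$ evenly and periodically in $z$, and convolve with an even mollifier. This gives smooth data $U_0^n$ with $\pa_x\bar u_0^n=0$ and $\|U_0^n-U_0\|_{*,0}\to0$. Let $U^n$ be the corresponding global solutions. Given $\eta>0$, fix $n_0$ such that $\|U_0^n-U_0^{n_0}\|_{*,0}\le\eta$ for all $n\ge n_0$. For such $n$, put
\[
U'=U^n-U^{n_0},\qquad X=\|U'\|_{*,0},\qquad Z=\|U'\|_{*,\alpha/2}.
\]

Consider the $L^2$ balances for $U'$ and $\pa_zU'$. Transport by $(u^n,w^n)$ and the $z$-independent pressure drop out. The only remaining terms that are quadratic in $U'$ are $\pa_xu'\,\pa_zU'-\pa_zu'\,\pa_xU'$. By Lemma~\ref{lem:product} and \eqref{eq:interp}, they contribute at most
\[
C\|U'\|_{*,2/3}\|U'\|_{*,5/12}^2\le CXZ^2.
\]
All other nondissipative terms are linear in $U'$, with smooth coefficients determined by $U^{n_0}$. Each involves $U'$, $\pa_zU'$, or a vertical primitive of $U'$, with at most one horizontal derivative. On $[0,1]$ they therefore contribute at most $C(n_0)\|U'\|_{*,1/2}^2$. Hence
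\[
\ddt X^2+\mu Z^2\le C_1XZ^2+C_2X^2\qquad\text{on }[0,1],
\]
where $C_1$ is independent of $n$ and $n_0$, and $C_2$ is independent of $n$.

Take $\eta=\mu/(4C_1)$, and then choose $t_1\in(0,1]$ with $e^{C_2t_1}\le2$. A continuity argument gives $X\le2\eta$ on $[0,t_1]$ and $\int_0^{t_1}Z^2\dd t\le C$. Thus $U^n$ and $\pa_zU^n$ are bounded in $\E_{t_1}$, uniformly in $n$.

Given $\tau\in(0,t_1]$, we can therefore find times $s_n\in(0,\tau)$ with
\[
\|U^n(s_n)\|_{L^\infty}+\|\pa_zU^n(s_n)\|_{L^2}\le C\|U^n(s_n)\|_{*,\alpha/2}\le C\tau^{-1/2}.
\]
Apply Theorem~\ref{thm:bound} and Proposition~\ref{prop:vertical} from the initial time $s_n$. For every $T$, they bound $\pa_zU^n$ in $\E_T$ and $U^n$ in $L^\infty((\tau,T)\times\Omega)$, uniformly in $n$.

By Proposition~\ref{prop:stab}, the sequence $U^n$ converges in $\E_T$ and in $C([0,T];L^2)$. Its limit $U$ inherits these bounds. In the products $u^n\pa_xU^n$ and $\pa_x\psi^n\,\pa_zU^n$, the factors $u^n$ and $\psi^n$ converge strongly, and $U^n$ and $\pa_zU^n$ converge weakly, in the space-time norms supplied by Lemma~\ref{lem:product} and \eqref{eq:interp}. The pressure gradient \eqref{eq:p} converges in distributions. Hence $U$ is a solution with data $U_0$. \qed

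\end{document}
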